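\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Strong quasipositivity of graph divide links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawamura proved that graph divide links are quasipositive. We show that the link of a connected graph divide bounds a complex curve in the 4--ball whose complement has cyclic fundamental group, and that a graph divide link is strongly quasipositive whenever its signs satisfy certain linear inequalities. For a connected embedded graph, these inequalities decide exactly when all choices of signs give strongly quasipositive links. The links satisfying them include all divide links and all positive links.
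\end{abstract}
\maketitle

\section{Introduction}

In \cite{Ka}, Kawamura associated a link with a \emph{graph divide}, a generic immersion of a graph with signed vertices in a disk. This extends the links of divides due to A'Campo \cite{AC}. She proved that graph divide links are \emph{quasipositive}, that is, closures of products of conjugates of the standard braid generators $\sigma_i$. She also computed their slice Euler characteristic $\chi_s$. These links were later studied as links of plabic graphs \cite{FPST}, and as boundaries of exact Lagrangian surfaces \cite{STWZ}.

A link is \emph{strongly quasipositive} if it is the closure of a product of bands $(\sigma_i\cdots\sigma_{j-1})\sigma_j(\sigma_i\cdots\sigma_{j-1})^{-1}$. The Seifert surface formed by such bands is called \emph{quasipositive}, and its Euler characteristic is $\chi_s$ \cite{Ru93}. The mirror image of $8_{21}$ is a graph divide knot which is not strongly quasipositive \cite{Ka}. On the other hand, Hirasawa showed that divide links are strongly quasipositive; see \cite[Theorem 108]{Ru05}, where free divides are also listed. In \cite{MT}, Martinez and Tyler showed that the links of reduced plabic graphs are positive, so these are strongly quasipositive by \cite{Na,Ru99}. In \cite{IS}, Iida and Suzuki proved that a quasipositive link is strongly quasipositive if and only if some Seifert surface realizes $\chi_s$. This leaves the problem of recognizing from a graph divide whether there is such a surface. We do not use their theorem.

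In this paper, we strengthen Kawamura's theorem in two ways (Theorem \ref{main}). First, the link of any connected graph divide bounds a piece of a complex curve whose complement in the 4--ball has fundamental group $\Z$. This fails for general quasipositive links. Second, give a vertex $x$ with sign $\epsilon_x$ the charge $\epsilon_x(2-\deg x)$. The link is strongly quasipositive if each simple closed curve avoiding the outer region encloses a total charge whose absolute value is at most the number of its intersections with the divide.

We review graph divides in Section \ref{review}, study this condition in Section \ref{bal}, and compute the link group and the Alexander module in Section \ref{group}. The main theorem is proved in Section \ref{qp}. In Section \ref{signs} we prove a converse: for a connected embedded graph, the link is strongly quasipositive for all signs if and only if the condition holds for all signs. For a single choice of signs the converse is false, and we do not obtain a complete criterion in that case. In Section \ref{pos} we show that every positive link is the link of a graph divide satisfying the condition. This extends Ishikawa's observation, recorded in \cite{Ka}, that closed positive braids are graph divide links.

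\section{Graph divide links}\label{review}

Let $D\subset\R^2$ be the unit disk, let
\[ B^4=\{(x,u)\in\R^2\times\R^2 \mid |x|^2+|u|^2\le1\} \]
be oriented by the complex coordinates $x+\sqrt{-1}u$, and let $S^3=\partial B^4$. The fiber of $S^3\to D$ over an interior point is a circle with coordinate $\theta=\arg u$. The fibers over $\partial D$ are points. An oriented generic closed curve $Q$ in the interior of $D$, possibly with several components, lifts by its tangent direction to an oriented link in $S^3$. Inverse self-tangency moves and triangle moves of $Q$ preserve the link type \cite{GI}.

A \emph{graph divide} $P$ is a generic immersion in $D$ of a finite graph $G$ without isolated vertices. Let $\delta$ be its number of double points, and let $\epsilon$ be a choice of signs $\epsilon_x=\pm1$ at the vertices. We put a vertex on each circle component. Endpoints on $\partial D$, which are allowed in \cite{Ka}, are pulled slightly inside and given the sign $-$. We call $P$ connected if its image is connected.

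The \emph{doubling} of $(P,\epsilon)$ replaces each edge by two oppositely oriented strands, each keeping to the left. At a negative vertex, an arriving strand leaves along the next edge on its left. Near a positive vertex, the two strands of each edge cross once, and an arriving strand leaves along the next edge on its right. The lift of the doubling is the \emph{graph divide link} $L(P;\epsilon)$. By \cite[Proposition 6.2]{Ka},
\[ \chi_s(L(P;\epsilon))=\chi(G)-2\delta . \]

The \emph{outer region} is the component of $D\setminus P$ containing $\partial D$; the other regions are called \emph{bounded}. A vertex or double point is \emph{outer} if it lies in the closure of the outer region, and \emph{inner} otherwise. The following moves and their inverses preserve the link type and $\chi(G)-2\delta$; compare \cite[Lemma 3.2]{Ka} and \cite{FPST}.
\begin{enumerate}
\item[(M1)] Contract an edge without double points joining two distinct vertices of the same sign.
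\item[(M2)] Insert a vertex of degree $2$, of either sign.
\item[(M3)] Attach to an outer vertex a short edge in the outer region, with an endpoint of either sign.
\item[(M4)] Replace a double point by a small square with four trivalent vertices of alternating signs.
\end{enumerate}
Indeed, (M1) and (M2) change the doubling by at most an inverse self-tangency move. In (M3), one sign of the endpoint is a case of (M1). The lifts for the two signs differ by a turn around a fiber, which is undone by pushing the endpoint to $\partial D$. In (M4), the four strands still pass straight through, and one pair acquires two crossings. These cancel after two triangle moves and an inverse self-tangency move.

\section{Balanced graph divides}\label{bal}

The \emph{charge} of a vertex $x$ is $q(x)=\epsilon_x(2-\deg x)$.

\begin{definition}
A signed graph divide $(P,\epsilon)$ is \emph{balanced} if
\[ \Bigl|\sum_{x\text{ inside }c}q(x)\Bigr|\le\#(c\cap P) \]
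for every simple closed curve $c$ which is transverse to $P$ and avoids the vertices, the double points and the outer region.
\end{definition}

A \emph{bipartite divide} is an embedded signed graph divide $\Gamma$ in which every edge has ends of opposite signs. We write $L(\Gamma)$ for its link. Its doubling $Q$ has one crossing on each edge. Around each vertex $v$, it bounds a disk $\Delta_v$, counterclockwise if $v$ is positive and clockwise if $v$ is negative. We identify the edges of $\Gamma$ with the crossings of $Q$, and the regions of $\Gamma$ with the remaining regions of $Q$.

\begin{lemma}\label{match}
For every $(P,\epsilon)$ there is a bipartite divide $\Gamma$ with $L(\Gamma)=L(P;\epsilon)$ and $\chi(\Gamma)=\chi(G)-2\delta$, which is connected if $P$ is. If $(P,\epsilon)$ is balanced, then $\Gamma$ can be chosen to have a perfect matching. Conversely, a bipartite divide with a perfect matching is balanced.
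\end{lemma}

\begin{proof}
For the first claim, apply (M4) at each double point. Then subdivide each edge whose ends have the same sign by a vertex of the opposite sign.

Suppose that $(P,\epsilon)$ is balanced. Regard $P$ as a plane graph whose double points are vertices of charge $0$. Let $U$ be a set of inner vertices, with total charge $q(U)$ and with $d(U)$ edges leaving it. The boundary of a regular neighborhood of the subgraph spanned by $U$ consists of simple closed curves avoiding the outer region. They meet $P$ in $d(U)$ points, and $q(U)$ is a signed sum of the charges they enclose. Hence $|q(U)|\le d(U)$. Moreover $q(x)\equiv\deg x \pmod 2$. By Hakimi's orientation theorem \cite{Ha}, applied with the outer vertices identified to one, these two conditions give an orientation with
\[ \operatorname{outdeg}x-\operatorname{indeg}x=q(x) \]
at each inner vertex. Thus each inner double point has two incoming edges, and each inner signed vertex satisfies
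\begin{itemize}
\item[$(*)$] a positive vertex has exactly one outgoing edge, and a negative vertex has exactly one incoming edge.
\end{itemize}

We extend $(*)$ over the squares of (M4). At an inner double point, first direct all four sides from $-$ to $+$. Then $(*)$ fails at equally many positive and negative corners. Pair these corners and reverse the sides joining the pairs. At an outer double point, two adjacent corners are outer. Direct the side joining the other two from $-$ to $+$. At each of those two corners, direct the remaining side so that $(*)$ holds. Subdividing directed edges also preserves $(*)$.

In the resulting bipartite divide, let $M$ be the set of edges directed from $+$ to $-$. Each inner vertex lies on exactly one edge of $M$. Using (M1) and (M2), split each outer vertex into a path with alternating signs along the outer region, so that each vertex of the path carries at most one old edge. Now $M$ is a matching, and the uncovered vertices are outer. Attach a new edge to each of them by (M3), and add it to $M$.

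Conversely, given a perfect matching, direct its edges from $+$ to $-$ and the others from $-$ to $+$. Then $(*)$ holds everywhere, so the charge inside $c$ is the net number of edges directed out of $c$.
\end{proof}

Orientations satisfying $(*)$ are the perfect orientations of Postnikov \cite{Po}.

\section{Link groups and Alexander modules}\label{group}

In this section, $\Gamma$ is a connected bipartite divide with doubling $Q$ and with $n=1-\chi(\Gamma)$ bounded regions. We write $L=L(\Gamma)$.

Turn a crossing $e$ so that both strands point upwards. The disk of its positive end is then on the left, and that of its negative end is on the right. Let $a(e)$ be the region above and $b(e)$ the region below; they may coincide. The counterclockwise boundary $\partial f$ of a bounded region $f$ has $\deg f$ corners, alternately of types $a$ and $b$. It passes from a negative disk to a positive disk at a corner of type $b$, and conversely at a corner of type $a$. Put $w_f=1-\frac12\deg f$.

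Choose a vector field $V$ on a thin neighborhood $N$ of $Q$ which makes an acute angle with the direction of $Q$, with both directions at a crossing. We embed $Q$ in $S^3\setminus L$ by the direction $-V$. Let $\ell_\pm(e)$ be the loops at $e$ which follow $Q$ around the disks of its two ends. Let $z_R$ be the fiber over a region $R$ of $Q$, oriented by $\theta$. Its base point is moved from corner to corner along $\partial R$.

\begin{lemma}\label{pres}
The group $\pi_1(S^3\setminus L)$ is obtained from $\pi_1(Q)$ by adding a generator $z_f$ for each bounded region $f$ of $\Gamma$, and the relations
\begin{align}
\partial f&=z_f^{\,w_f}, \label{r1}\\
\ell_+(e)&=z_{a(e)}\,\ell_-(e)\,z_{b(e)} \label{r2}
\end{align}
for all bounded regions $f$ and all edges $e$. Here $z=1$ for the outer region. The quotient by all the $z_f$ is cyclic.
\end{lemma}

\begin{proof}
Over $N$ use the fiber coordinate $\psi=\theta-\arg V$. Then $L$ lies in $|\psi|<\pi/2$ and has diagram $Q$. As for the Dehn presentation, $(N\times S^1)\setminus L$ retracts onto the union of the section $\psi=\pi$, the tori $\partial N\times S^1$, and one 2--cell between the two strands at each crossing.

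At a crossing, split each of the four fibers into two halves at $\psi=0$. The strand pointing to the upper right has $\psi<0$, and the other has $\psi>0$. So the first halves agree for the left and top regions, and for the bottom and right regions. The second halves agree for the left and bottom regions, and for the top and right regions. The 2--cell therefore gives
\[ z_{\rm left}=z_{\rm top}\,z_{\rm right}^{-1}\,z_{\rm bottom}. \]

The rest of $S^3$ consists of one solid torus for each region. The outer one kills its fiber. Any other identifies the counterclockwise boundary of $R$ with $z_R^w$, where $w$ is the winding number of $V$ along it. This number is $w_f$ for $R=f$, and $1$ for $R=\Delta_v$. Hence $z_{\rm left}=\ell_+(e)$ and $z_{\rm right}^{-1}=\ell_-(e)$, and we obtain \eqref{r1} and \eqref{r2}.

If all $z_f$ are killed, then $\ell_+(e)=\ell_-(e)$ at every crossing. Each segment of $Q$ lies on some $\partial\Delta_v$, so it conjugates this loop at one end to the loop at the other end. Thus all these loops represent one central element. Together with the trivial loops $\partial f$, they generate the group.
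\end{proof}

The linking number of a fiber with $L$ changes by the same amount $\pm1$ whenever we cross $Q$ from right to left. Up to a common sign, it is therefore $0$ on each $z_f$ and $\partial f$, and $1$ on each $\ell_\pm(e)$. Represent it by an integral cocycle on $Q$, whose value on a path $g$ is written $|g|$.

Choose a base corner in each bounded region. For a corner $c$, let $\kappa(c)$ be the value of the cocycle on a path along $\partial f$ from the base corner to $c$. If both sides of $e$ are bounded, put
\[ d(e)=\kappa(\text{corner below }e)-\kappa(\text{corner above }e). \]
Adding the values on the segments of $\partial\Delta_v$ gives
\begin{equation}\label{one}
\sum_{e\ni v}d(e)=1\qquad\text{for each inner vertex }v.
\end{equation}
Let $E_{f,f'}$ denote the matrix units indexed by the bounded regions. Define
\[ A=(t-1)I+\sum_e\bigl(t^{d(e)}E_{b(e),a(e)}-t^{1-d(e)}E_{a(e),b(e)}\bigr), \]
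where the sum is over the edges with both sides bounded.

\begin{proposition}\label{alex}
The matrix $A$ presents the one-variable Alexander module of $L$. In particular, $\det A$ is the Alexander polynomial of $L$.
\end{proposition}

For plabic fences, this matrix was found by Casals \cite{Ca}, who showed that it presents the torsion part of the Alexander module.

\begin{proof}
Let $W$ be a $\Z[t^{\pm1}]$--module. We determine the $W$--valued crossed homomorphisms of the link group. Consider a function $\zeta$ on paths, with $\zeta(gh)=\zeta(g)+t^{|g|}\zeta(h)$. Let $y_f$ be its value on $z_f$ at the base corner, so that its value at a corner $c$ is $t^{-\kappa(c)}y_f$. Put $y=0$ for the outer region. Relation \eqref{r1} says that $\zeta(\partial f)=w_fy_f$. Relation \eqref{r2} says that
\[ \rho_e:=\zeta(\ell_+(e))-\zeta(\ell_-(e))-\zeta(z_{a(e)})-t\,\zeta(z_{b(e)}) \]
vanishes.

If $g$ is a path on $\partial\Delta_v$ from $e$ to $e'$, and $\ell,\ell'$ are the loops around $\Delta_v$ at its ends, then $\ell=g\ell'g^{-1}$. Hence $(1-t)\zeta(g)=\zeta(\ell)-t^{|g|}\zeta(\ell')$. Summing along $\partial f$, we have
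\[ (1-t)\zeta(\partial f)=\sum_c\pm t^{\kappa(c)}\bigl(\zeta(\ell_+(e_c))-\zeta(\ell_-(e_c))\bigr), \]
where $e_c$ is the crossing at the corner $c$, and the sign is $+$ for type $b$ and $-$ for type $a$. There are $\frac12\deg f$ corners of each type, and $w_f+\frac12\deg f=1$. So \eqref{r1} implies
\begin{equation}\label{sum}
\sum_c\pm t^{\kappa(c)}\rho_{e_c}=-(Ay)_f .
\end{equation}

Pull each crossing apart into a short arc joining the two circles $\partial\Delta_v$, and choose a spanning tree $T$ of $\Gamma$. Normalize $\zeta$ to vanish on the short arcs of $T$ and on all but one segment of each circle. Then $\zeta$ is given by one value for each circle, one value for each edge outside $T$, and the $y_f$.

The equations $\rho_e=0$ for $e\in T$ determine all the circle values from one of them and $y$. The edges outside $T$ form a spanning tree of the dual graph, which we root at the outer region. Working from its leaves, we see that the equations \eqref{r1} determine the values on these edges, since all the relevant coefficients are units. In the same order, \eqref{sum} shows that the remaining equations $\rho_e=0$ are equivalent to $Ay=0$.

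Thus crossed homomorphisms correspond, naturally in $W$, to one free value on a loop of linking number $1$ and a solution of $Ay=0$. They are represented by the first homology of the infinite cyclic cover relative to the lifts of a base point. This module is therefore the sum of a free module of rank one and the module presented by $A$. The second summand is generated by the closed lifts of the $z_f$, so it is the absolute first homology.
\end{proof}

\section{Quasipositivity}\label{qp}

\begin{theorem}\label{main}
Let $(P,\epsilon)$ be a signed graph divide, and let $L=L(P;\epsilon)$.
\begin{enumerate}
\item The link $L$ bounds a surface $F\subset B^4$ isotopic to a piece of a smooth complex algebraic curve. If $P$ is connected, $F$ can be chosen with $\pi_1(B^4\setminus F)\cong\Z$.
\item If $(P,\epsilon)$ is balanced, then $L$ is strongly quasipositive.
\end{enumerate}
\end{theorem}

We use two known results. By Boileau and Orevkov \cite{BO}, a symplectic surface in the standard 4--ball with positively transverse boundary is isotopic to a quasipositive braided surface, and hence to a piece of an algebraic curve \cite{Ru83}. By Baader and Ishikawa \cite[Theorem 2.2]{BI}, the ribbon of a Legendrian graph in the standard contact 3--sphere is a quasipositive Seifert surface. The ribbon is a thin surface with the graph as a spine, tangent to the contact planes exactly along the graph.

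We take the symplectic form $\omega=\sum du_i\wedge dx_i$. It is standard for the coordinates $x-\sqrt{-1}u$, which differ from the previous ones by a rotation of $\R^4$. Choose $\sigma\colon\R^2\to[0,\frac12]$ which vanishes on a small disk $D_0$ around the origin, equals $\frac12$ near $\partial D$, and satisfies $|x||\nabla\sigma|\le\frac14$. Put
\[ \lambda=\langle u,dx\rangle-d\bigl(\sigma(x)\langle x,u\rangle\bigr). \]
Then $d\lambda=\omega$. The scalar product of the Liouville field of $\lambda$ with $(x,u)$ is
\[ \sigma|x|^2+(1-\sigma)|u|^2-\langle x,u\rangle\langle\nabla\sigma,u\rangle\ge\sigma|x|^2+\tfrac14|u|^2, \]
which is positive on $S^3$. So linear interpolation is a Liouville homotopy from $\lambda$ to the standard form, and by the theorems of Gray and Moser both results above apply to $\lambda$. We shrink the divide into $D_0$, over which $\lambda=\langle u,dx\rangle$.

Let $\Gamma$ be a bipartite divide with doubling $Q$, and let $M$ be a matching of $\Gamma$, possibly empty. Let $\Sigma$ be the union of the disks $\Delta_v$, with each crossing $e$ blown up to an arc $I_e$, and let $p\colon\Sigma\to D$ collapse these arcs. This is the conjugate surface of \cite{GK,STWZ}. We may assume that, up to a similarity of the plane, the strands at each crossing are the lines $x_2=\pm x_1$ directed downwards. Near $I_e=\{r=0\}$ we use coordinates $(r,s)$ with
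\[ |s|\le1,\qquad p(r,s)=(r,rs). \]
Orient $\Sigma$ by $dr\wedge ds$. Then $p$ preserves orientation over the positive disks, reverses it over the negative disks, and maps $\partial\Sigma$ onto the oriented curve $Q$.

\begin{lemma}\label{liou}
There is a smooth map $u\colon\Sigma\to\R^2$ with the following properties.
\begin{enumerate}
\item The form $\beta=\langle u,dp\rangle$ satisfies $d\beta>0$ on $\Sigma$ and $\beta>0$ along $\partial\Sigma$. It vanishes on the tangent vectors of a spine of $\Sigma$.
\item The zeros of $u$ are one interior point in each $\Delta_v$ for which $v$ is not covered by $M$.
\item The map $u/|u|$ embeds each $I_e$ in the circle.
\item The lift of $Q$ in the direction $u|_{\partial\Sigma}$ is isotopic to $L(\Gamma)$ through lifts of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build $\Sigma$ from standard Weinstein handles. Take a 0--handle with diameter $I_e$ for each $e\in M$, a 0--handle for each uncovered vertex, and a 1--handle with cocore $I_e$ for each $e\notin M$. Let $\beta$ be the resulting Liouville form. It satisfies (1), the spine being the skeleton of the handle decomposition. Its zeros are the centers of the handles. We identify the handles with $\Sigma$ so that, near $I_e$,
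\[ \beta=r\,ds-s\,dr\quad(e\in M),\qquad\beta=-r\,ds-2s\,dr\quad(e\notin M). \]
Away from the arcs $I_e$, the map $p$ is a local diffeomorphism, and $\beta=\langle u,dp\rangle$ defines $u$. Since $dp=(dr,\,s\,dr+r\,ds)$, near $I_e$ we have
\begin{equation}\label{model}
u=(-2s,1)\quad(e\in M),\qquad u=(-s,-1)\quad(e\notin M).
\end{equation}
This proves (2) and (3).

Along $\partial\Sigma$, the vector $u$ makes an acute angle with the tangent of $Q$, so we can interpolate linearly between them. At a crossing, the strands $s=1$ and $s=-1$ have tangents $(-1,-1)$ and $(1,-1)$. By \eqref{model}, the two interpolated vectors keep first coordinates of opposite signs. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We replace $(P,\epsilon)$ by the bipartite divide $\Gamma$ of Lemma \ref{match}.

(1) Take $M=\emptyset$, and scale $u$ so that $(p,u)$ maps $\Sigma$ into the interior of $B^4$. Choose a function $h\ge1$ which equals $1$ outside a thin collar of $\partial\Sigma$ and does not decrease along the Liouville field $Z$ of $\beta$. We can arrange that $(p,hu)$ meets $S^3$ exactly along $\partial\Sigma$, and transversely. By Lemma \ref{liou}, this map is an embedding, and its image $F$ has boundary $L$. We have
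\[ \lambda|_F=h\beta,\qquad d(h\beta)=(Zh+h)\,d\beta>0. \]
So $F$ is symplectic with positively transverse boundary, and the first claim follows from \cite{BO}.

Suppose that $P$ is connected. A braided surface is a ribbon surface, so $\pi_1(S^3\setminus L)\to\pi_1(B^4\setminus F)$ is onto. Each $z_f$ bounds a fiber of $B^4\to D$, which misses $F$. By Lemma \ref{pres}, the group $\pi_1(B^4\setminus F)$ is cyclic. It is infinite because it maps onto $\Z$ by the linking number.

(2) Take $M$ to be a perfect matching. Then $u$ has no zeros, and by Lemma \ref{liou}
\[ \Bigl(p,\ \sqrt{1-|p|^2}\,\frac{u}{|u|}\Bigr)\colon\Sigma\to S^3 \]
is an embedding. Its image $S$ is a Seifert surface of $L$, and $\lambda|_S$ is a positive multiple of $\beta$. Rescale $\lambda|_{S^3}$ to a contact form $\alpha$ with $\alpha|_S=\beta$. Since $d\beta>0$, the Reeb field of $\alpha$ is transverse to $S$.

The spine $K$ in Lemma \ref{liou} is a Legendrian graph. The Reeb field is also transverse to the ribbon of $K$ along $K$. Projection along the Reeb flow thus gives an isotopy between regular neighborhoods of $K$ in $S$ and in the ribbon. As $K$ is a spine of both surfaces, $S$ is isotopic to the ribbon. By \cite{BI}, it is a quasipositive Seifert surface.
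\end{proof}

\begin{remark}
Surfaces made of sections over regions and arcs in fibers go back to \cite{AC}. In \cite{CD}, Cossarini and Dehornoy construct Birkhoff sections from Eulerian coorientations of curves, which correspond to our orientations when all charges vanish.
\end{remark}

\begin{corollary}
The links of divides and of perfectly orientable plabic graphs are strongly quasipositive. Every graph divide with vertices of degree at most $3$ has a choice of signs whose link is strongly quasipositive.
\end{corollary}

\begin{proof}
A divide has no inner vertex of nonzero charge. A perfect orientation implies balance as in Lemma \ref{match}. For the last claim, decompose $G$ into closed trails and trails joining the vertices of odd degree in pairs, and direct each trail. The difference between the outdegree and the indegree is $\pm1$ at vertices of degree $1$ or $3$, and $0$ at vertices of degree $2$. Choose the signs so that this difference is the charge.
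\end{proof}

\begin{remark}
Kawamura showed that a nontrivial slice knot, such as the quasipositive mirror image $J$ of $8_{20}$, is not a graph divide knot. The knot $J$ also fails the conclusion of Theorem \ref{main}(1), since a slice disk with group $\Z$ forces the Alexander polynomial to be $1$.

Proposition \ref{alex} gives examples in every slice genus $g$. The Alexander module of a graph divide knot of slice genus $g$ is generated by $2g$ elements. The connected sum of the $(2,2g+1)$ torus knot and $2g+1$ copies of $J$ is quasipositive and has slice genus $g$. Its module needs at least $2g+1$ generators, since $\Delta_J=(t^2-t+1)^2$. So it is not a graph divide knot.
\end{remark}

\section{Dependence on the signs}\label{signs}

The slice Euler characteristic of $L(P;\epsilon)$ is independent of $\epsilon$, but strong quasipositivity is not. For a subgraph $H$ of $P$, let $l(H)$ be the number of its vertices which have degree $1$ in $P$.

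\begin{theorem}\label{conv}
For a connected graph divide $P$ without double points, the following are equivalent.
\begin{enumerate}
\item $L(P;\epsilon)$ is strongly quasipositive for every $\epsilon$.
\item $(P,\epsilon)$ is balanced for every $\epsilon$.
\item Each component $H$ of the subgraph spanned by the inner vertices satisfies $b_1(H)+l(H)\le1$.
\end{enumerate}
If a component $H$ has $b_1(H)+l(H)=k+1\ge2$, then for some $\epsilon$ every Seifert surface of $L(P;\epsilon)$ has Euler characteristic at most $\chi_s-2k$.
\end{theorem}

\begin{proof}
Suppose (3). The vertices inside a curve $c$ avoiding the outer region are inner. Let $U$ be a component of the subgraph they span, with $d(U)$ edges leaving it. Then
\[ \sum_{x\in U}|\deg x-2|=d(U)+2\bigl(b_1(U)+l(U)-1\bigr)\le d(U). \]
Each edge leaving $U$ crosses $c$, so (2) follows. By Theorem \ref{main}, (2) implies (1). It remains to prove the last statement, which shows that (1) implies (3).

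Give the sign $+$ to the vertices of $H$ of degree at least $2$, and the sign $-$ to all other vertices of $P$. Since $k\ge1$ and $P$ is connected, each vertex of degree $1$ in $H$ is adjacent to a positive vertex of $H$. Subdivide the edges with ends of equal sign to obtain a bipartite divide $\Gamma$, and let $H'$ be the subdivision of $H$. We compute the $n\times n$ matrix $A$ of $\Gamma$.

Let $e,e'$ be the edges at a subdividing vertex. If one of their sides is the outer region, they do not contribute to $A$. Otherwise $a(e)=b(e')$, $b(e)=a(e')$ and $d(e)+d(e')=1$ by \eqref{one}, so their contributions cancel. An edge ending at a vertex of degree $1$ in $H$ has the same region on both sides, and $d(e)=1$. It adds $t-1$ to a diagonal entry.

The only other edges are the $m\ge1$ edges $e_1,\dots,e_m$ leaving $H$. The outer vertices span a connected subgraph, and every other component of the inner subgraph is joined to it. So $H$ and its complement are both connected, and the $e_i$ are dual to a simple cycle through $m$ distinct bounded regions. Each $e_i$ has its positive end in $H$. We can therefore number them cyclically so that $a(e_i)=b(e_{i+1})$.

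If $H$ has $v$ vertices and $j$ edges, then $H'$ has $v-l(H)$ positive vertices and $j$ negative vertices. Add the equations \eqref{one} over $H'$ with the signs of the vertices. The edges within $H'$ cancel, and we obtain
\[ \sum_{i=1}^m d(e_i)=v-l(H)-j=1-b_1(H)-l(H)=-k . \]

Thus $A$ is the sum of a diagonal matrix, whose entries are positive multiples of $t-1$, and the contributions of the $e_i$. The $n-m$ regions off the cycle give a factor $C(t-1)^{n-m}$ of $\det A$, with $C>0$. Expand the remaining $m\times m$ determinant, treating the summands of each entry separately. The two terms going once around the cycle are $\pm t^{-k}$ and $\pm t^{m+k}$. Every other term is a product of multiples of $t-1$, one for each fixed region, and factors $t^{d(e_i)}t^{1-d(e_i)}=t$, one for each exchanged pair of regions. These terms involve only $1,t,\dots,t^m$.

By Proposition \ref{alex}, the Alexander polynomial is nonzero and has breadth $n+2k$. Hence every Seifert surface $S$ is connected and satisfies $1-\chi(S)\ge n+2k$. Since $\chi_s=1-n$, the claim follows.
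\end{proof}

\begin{example}
Let $P$ consist of a circle with one vertex $v$, an edge from $v$ to a positive vertex $w$ inside the circle, and two edges from $w$ to negative endpoints. A curve around $w$ and the endpoints encloses the charge $-3$ and meets $P$ once. So $P$ is not balanced for either sign of $v$.

If $v$ is negative, the proof above gives the Alexander polynomial
\[ 3(t-1)+t^{-1}-t^2=-t^{-1}(t-1)^3, \]
while $\chi_s=0$. This link is not strongly quasipositive. If $v$ is positive, contracting $vw$ gives a balanced graph divide, so the link is strongly quasipositive.
\end{example}

\begin{remark}
The example shows that balance is not necessary for an individual choice of signs, so the quantifier over $\epsilon$ in Theorem \ref{conv} cannot be removed. We do not know a combinatorial criterion for an individual choice. We also have not proved that (1) implies (2) when $P$ is disconnected or has double points.
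\end{remark}

\section{Positive links}\label{pos}

\begin{theorem}\label{positive}
Every positive link is the link of a balanced graph divide without double points.
\end{theorem}

In particular, Theorem \ref{main}(2) contains the theorem of Nakamura and Rudolph \cite{Na,Ru99} that positive links are strongly quasipositive.

Let $\Gamma$ be a plane graph with a perfect matching $M$. Count an edge of $M$ as $-1$ and any other edge as $+1$. The \emph{weight} of a region is the sum of these numbers along its boundary walk, and its \emph{index} is $1-\frac12(\text{weight})$. The next lemma is close to the description of links by admissible orientations in \cite{FPST}.

\begin{lemma}\label{diagram}
Let $\Gamma$ be a connected bipartite divide with a perfect matching $M$, such that every bounded region has index $0$. Then $L(\Gamma)$ is represented by the diagram $Q$ with negative crossings at $M$ and positive crossings elsewhere.
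\end{lemma}

\begin{proof}
Take $u$ as in Lemma \ref{liou}. The boundary of a bounded region $f$ lifts to a closed curve in $\Sigma$, which crosses each arc $I_e$ on its way from $s=-1$ to $s=1$. If the second formula in \eqref{model} held at all these arcs, $u$ would be homotopic to $V$ along this curve and would have winding number $w_f$. Each passage through an arc with $e\in M$ adds one turn. Hence the winding number is the index of $f$.

These curves generate $H_1(\Sigma)$, so $\theta=\arg u$ lifts to a real function on $\Sigma$. Its values at the two ends of $I_e$ are distinct and differ by less than $2\pi$. Scaling this function towards $0$ is therefore an isotopy of the link into a thin slab, where it has diagram $Q$.

The form $\lambda\wedge d\lambda$ is a positive multiple of $-dx_1\wedge dx_2\wedge d\theta$, so the strand with smaller $\theta$ passes over. By \eqref{model}, this is the strand $s=1$ if $e\notin M$, which gives a positive crossing. It is the strand $s=-1$ if $e\in M$, which gives a negative crossing.
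\end{proof}

We also need an assignment of vertices to faces, of the kind used for upward drawings of graphs \cite{BDLM}.

\begin{lemma}\label{assign}
Let $K$ be a connected bipartite graph on the sphere, with a chosen vertex $v_0$ and a chosen face $f_0$. The vertices other than $v_0$ can be assigned to incident faces so that $f_0$ receives $\frac12\deg f_0$ of them, and every other face $f$ receives $\frac12\deg f-1$.
\end{lemma}

\begin{proof}
This is clear if $K$ has no edges. Otherwise the demands are nonnegative, and by Euler's formula their sum is the number of vertices other than $v_0$. For a nonempty set $\Phi$ of faces, let $K'$ be the union of their boundaries, with $v'$ vertices. Every face of $K'$ has degree at least $2$. Euler's formula for $K'$ gives
\[ \sum_{f\in\Phi}\bigl(\tfrac12\deg f-1\bigr)\le v'-2. \]
So the demand of $\Phi$ is at most $v'-1$, and Hall's marriage theorem applies.
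\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Split unions are obtained by placing divides side by side, and the unknot is the link of an edge. So consider a connected positive diagram with at least one crossing. Draw its Seifert circles, joined by a rung at each crossing. Choose the point at infinity so that one circle $C_0$ encloses everything else.

If a Seifert circle carries $j$ rungs, regard it as a cycle with vertices $X_1,Y_1,\dots,X_j,Y_j$ in the order of its orientation. Attach the $i$th rung at $X_i$ if it lies on the left, and at $Y_i$ if it lies on the right. Give $X_i$ the sign $-$ and $Y_i$ the sign $+$. Each rung joins the left of one circle to the right of another, so we obtain a bipartite divide $\widehat\Gamma$. The edges $X_iY_i$ form a perfect matching $M$.

Delete one edge $Y_iX_{i+1}$ from each circle, to be specified below. The result is a connected bipartite divide $\Gamma$ with perfect matching $M$, so it is balanced.

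The diagram $Q$ of $\Gamma$, with the crossings of Lemma \ref{diagram}, represents the given link. To see this, use the classical passage to a special diagram \cite{BZ}. Remove a short arc of the original diagram at each deleted edge. Replace it by an underpass which runs backwards along the whole Seifert circle, on the right at each $X_i$ and on the left at each $Y_i$. This does not change the link, and the new diagram is $Q$. The underpass creates a negative crossing at each edge $X_iY_i$, and a positive crossing at each remaining edge $Y_iX_{i+1}$.

It remains to choose the deleted edges so that each bounded region of $\Gamma$ has index $0$. In $\widehat\Gamma$, an arc of a circle between consecutive rungs on the same side has weight $0$. So a region $f$ with $2s_f$ rungs on its boundary has index $1-s_f$. Each deletion merges two distinct regions, since $\Gamma$ is connected. It removes an edge of weight $+1$ from both, so the indices add.

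We choose the edges from the outside inwards, starting with any edge $Y_iX_{i+1}$ of $C_0$. Suppose that the edge of a circle $C$ has been chosen, and let $f_C$ be the region along it inside $C$. Let $\Omega$ be the component of the complement of the Seifert circles lying immediately inside $C$. Collapse each boundary circle of $\Omega$ to a vertex. The rungs in $\Omega$ then form a connected bipartite graph on the sphere, whose faces are the regions $f\subset\Omega$, of degree $2s_f$. Apply Lemma \ref{assign} with $v_0=C$ and $f_0=f_C$. From each other boundary circle of $\Omega$, delete an edge $Y_iX_{i+1}$ bordering the region assigned to it.

By induction from the inside outwards, $f_C$ and the regions inside $C$ merged with it have total index
\[ (1-s_{f_C})+s_{f_C}=1. \]
Any other region $f\subset\Omega$ becomes part of a region of $\Gamma$ of index $(1-s_f)+(s_f-1)=0$. Finally, $f_{C_0}$ is merged with the outer region. Hence Lemma \ref{diagram} applies, and $L(\Gamma)$ is the given link.
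\end{proof}

\end{document}
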